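\documentclass[11pt,a4paper]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\title{Degree and connectivity conditions for $P^4$-linked graphs:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}
\maketitle

\begin{abstract}
A graph is $P^4$-linked if any four of its vertices lie on a path in any prescribed order.
For every $k$, Pfender bounded the minimum degree that forces a $k$-connected graph on $N$
vertices to be $P^4$-linked. His proof rests on a structure theorem which X.~Yu established in
a series of three papers. We prove these bounds from Menger's theorem, Euler's formula and the
two paths theorem alone. In particular, a single count shows that $7$-connected graphs, and
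$6$-connected graphs of minimum degree at least $8$, are $P^4$-linked.
\end{abstract}

\section{Introduction and notation}

Graphs are finite and simple. For a vertex set $U$, we write $N(U)$ for the set of its neighbors
outside $U$, $e(U)$ for the number of edges inside $U$, and $e(U,U')$ for the number of edges
between $U$ and a disjoint set $U'$. The set of inner vertices of a path $Z$ is $Z^\circ$.
A {\em separation} is a pair $(A,A')$ of sets covering the vertices, with no edge from
$A\setminus A'$ to $A'\setminus A$. Its {\em separator} is $A\cap A'$.

Given distinct vertices $a,b,s,t$, a {\em route} is an $a$--$b$ path that visits $t$ and then
$s$. A graph on at least four vertices is {\em $P^4$-linked} if it has a route for every choice
of these {\em terminals}.

\begin{definition}[\cite{P}]
For $N\ge\max\{k+1,4\}$, let $\delta(k,P^4,N)$ be the least integer $\delta\ge k$ such that all
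$k$-connected graphs with $N$ vertices and minimum degree at least $\delta$ are $P^4$-linked.
\end{definition}

Our aim is a simple proof of the main result of \cite{P}.

\begin{theorem}[\cite{P}]\label{main}
$$
\begin{array}{rcccl}
&&\delta(k,P^4,N)&=&\left\lceil\frac{N+1}{2}\right\rceil,\mbox{ if }k\le3\mbox{ and }N\ge14,\\[2pt]
\sqrt{N+1}&\le&\delta(4,P^4,N)&\le&\sqrt N+5,\\[2pt]
\sqrt[3]{N/4}+2.7&\le&\delta(5,P^4,N)&\le&\sqrt[3]{N/4}+\min\{6,\;4.2+o(1)\},\\[2pt]
6&\le&\delta(6,P^4,N)&\le&8,\\
&&\delta(6,P^4,N)&=&8,\mbox{ if }N\ge418,\\
&&\delta(k,P^4,N)&=&k,\mbox{ if }k\ge7.
\end{array}
$$
\end{theorem}

The statement in \cite{P} has $\sqrt[3]{N}$ in the third line, while the proof there works with
$\sqrt[3]{N/4}$. The factor is needed. The upper bounds above imply the printed ones, and they
show that the printed lower bound fails for large $N$.

X.~Yu \cite{Y} described the obstructions to a linkage problem for three paths in terms of a
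plane graph and a ladder made of seven types of rungs. Ellingham, Plummer and G.~Yu \cite{EPY}
derived the last line of Theorem~\ref{main} from this description, and the upper bounds in
\cite{P} depend on it too. The last line has since been strengthened. McCarty, Wang and X.~Yu
\cite{MWY} showed, using \cite{EPY}, that $7$-connected graphs are $4$-ordered. Stephens and Ye
\cite{SY} showed that they are kite-linked, building on work of Liu, Rolek and G.~Yu \cite{LRY},
who also sketch a proof of the last line that avoids \cite{Y}. These arguments need
$7$-connectivity, so they do not give the other upper bounds.

We classify no obstructions. Instead we grow a $2$-connected set $B$ around $a$ and $b$ for as
long as a cycle through $s$ and $t$ survives outside it. Menger's theorem then arranges the rest
of the graph along a chain of $2$-cuts, so that every vertex of $B$ has few neighbors on either
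half of the cycle. The set $B$ stays planar when either half is added as a single vertex, and we
add up the two Euler bounds. This settles $k\ge6$ at once, and $k=5$ after a closer look at the
terminals. For $k=4$ we use a similar maximal choice with three $s$--$t$ paths.

Several ingredients are borrowed. The ordering of $B$ is an $st$-numbering \cite{LEC}, and our
$2$-cuts are related to the separating pairs of \cite{MWY}. Replacing a well linked part by a
clique is a device from \cite{TW}, also used in \cite{P}. For $k=4$, Claim~\ref{one} is close to
steps in \cite{LRY,SY}, and the maximal component and the proof of Claim~\ref{plane} follow Du,
Li, Xie and X.~Yu \cite{DLXY}. The examples are variants of those in \cite{P}, which for $k=6$
go back to \cite{Y}.

Besides Menger's theorem and Euler's formula, we quote only the two paths theorem of Seymour and
Thomassen.

\begin{theorem}[\cite{S,T}]\label{two}
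Let $t_1,\dots,t_4$ be distinct vertices of a graph $F$ that has no disjoint $t_1$--$t_3$ and
$t_2$--$t_4$ paths. Then there is a possibly empty family of disjoint, pairwise non-adjacent
subsets of $V(F)\setminus\{t_1,\dots,t_4\}$, called {\em pieces}, each with at most three
neighbors, such that the following holds. The {\em reduced graph}, obtained by deleting each
piece and making its neighborhood complete, can be drawn in a disc with $t_1,\dots,t_4$ on the
boundary in this order.
\end{theorem}

If the ends of a path lie in no piece, then its surviving vertices, in their old order, form a
path in the reduced graph.

\begin{fact}\label{euler}
Let $D$ be a nonempty vertex set of a plane graph. If $N(D)$ lies on one face of the subgraph
formed by the edges meeting $D$, then
$$\sum_{v\in D}(d(v)-6)+e(D,N(D))\le 2|N(D)|-6 .$$
\end{fact}
\begin{proof}
The claim is that at most $3|D|+|N(D)|-3$ edges meet $D$. If $|N(D)|\ge3$, draw a wheel with rim
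$N(D)$ in that face. If $|N(D)|=2$, draw an edge there. In all cases the claim now follows from
Euler's formula.
\end{proof}

We will mostly use Theorem~\ref{two} in the following form.

\begin{lemma}\label{flat}
Let $Z$ be an $s$--$t$ path in a graph $F$, and let $c,c'\notin Z$ be distinct vertices such that
$F$ has no disjoint $c$--$t$ and $c'$--$s$ paths. Suppose that every subset of
$V(F)\setminus\{s,t,c,c'\}$ with at most three neighbors is contained in $Z$. Then the
contraction $F/Z$ is planar, and $F-Z^\circ$ has a plane drawing with $N(Z^\circ)\setminus Z$ on
one face.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{two}. Every piece lies in $Z^\circ$, so it has at least two neighbors on $Z$
and at most one elsewhere. Let $Z'$ be the path left by $Z$ in the reduced graph. Contracting
$Z'$ shows that $F/Z$ is planar. If $Z'$ has inner vertices, then they lie in one face of
$F-Z^\circ$, and each vertex of $N(Z^\circ)\setminus Z$ is adjacent to one of them. Otherwise
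$Z^\circ$ is empty or a single piece, and $|N(Z^\circ)\setminus Z|\le1$.
\end{proof}

\section{Blocked graphs}\label{structure}

No route can use one of the edges $sa$, $ab$, $bt$, so we are free to add them.

\begin{definition}
A graph with terminals $a,b,s,t$ is {\em blocked} if it contains the path $sabt$ and has no route.
\end{definition}

This notion is symmetric under exchanging $a$ with $b$ and $s$ with $t$ at the same time.

\begin{fact}\label{st}
In a $4$-connected blocked graph of minimum degree at least $6$, the vertices $s$ and $t$ are not
adjacent.
\end{fact}
\begin{proof}
Otherwise there are no disjoint $a$--$t$ and $b$--$s$ paths. By $4$-connectivity there are no
pieces in Theorem~\ref{two}. So the graph is planar and has a vertex of degree at most $5$.
\end{proof}

For the rest of this section, $G$ is a $5$-connected blocked graph with $N$ vertices and minimum
degree $\delta\ge7$. Choose a longest sequence $a=u_1,u_2,\dots,u_r=b$ of distinct vertices such
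that
\begin{itemize}
\item each $u_j$ with $1<j<r$ has both an earlier and a later neighbor in the sequence, and
\item with $B=\{u_1,\dots,u_r\}$, the graph $G'=G-B$ has a cycle through $s$ and $t$.
\end{itemize}
The sequence $a,b$ has these properties, since $G-\{a,b\}$ is $2$-connected. From each $u_j$
there is a path to $a$ with decreasing indices and a path to $b$ with increasing indices. Also,
every nonempty $U\subseteq B\setminus\{a,b\}$ has a neighbor in $B$ preceding all of $U$, and one
following all of $U$.

Let $X$ and $Y$ be the two $s$--$t$ paths of the cycle. Give $s$ and $t$ weight $2$, and all
other vertices of $G'$ weight $1$. If $(A,A')$ is a separation of $G'$ with $s\in A$ and
$t\in A'$, then its separator meets $X$ and $Y$, and so has weight at least $2$. We call $(A,A')$
a {\em split} if the weight is exactly $2$. The separator is then $\{s\}$, or $\{t\}$, or consists
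of one vertex of $X^\circ$ and one of $Y^\circ$.

\begin{lemma}\label{split}
If $B$ is partitioned into connected sets $B_1\ni a$ and $B_2\ni b$, then there is a split
$(A,A')$ with $N(B_1)\setminus B\subseteq A$ and $N(B_2)\setminus B\subseteq A'$.
\end{lemma}
\begin{proof}
Let $N_i=N(B_i)\setminus B$, so that $s\in N_1$ and $t\in N_2$. With the weights as vertex
capacities, $X$ and $Y$ form a flow of value $2$ from $N_1$ to $N_2$ in $G'$. If this flow is
maximum, Menger's theorem gives the split. If not, one augmentation gives three paths from $N_1$
to $N_2$, of which two start at $s$ and two end at $t$, and which are otherwise disjoint.

Suppose two of them are $s$--$t$ paths. These form a cycle by Fact~\ref{st}. The third path
joins a neighbor of some $u_i\in B_1$ to a neighbor of some $u_l\in B_2$. Suitably oriented, it
can be inserted into the sequence after the earlier of $u_i,u_l$, contrary to maximality. So the
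paths run from $N_1$ to $t$, from $s$ to $t$, and from $s$ to $N_2$. Together with paths in $B_1$
and $B_2$ they form a route, a contradiction.
\end{proof}

\begin{lemma}\label{chain}
There are vertices $s=x_0,\dots,x_r=t$ in this order on $X$ and $s=y_0,\dots,y_r=t$ in this order
on $Y$, with repetitions allowed, and a partition of the other vertices of $G'$ into possibly
empty sets $R_1,\dots,R_r$, with the following properties. Put $T_j=\{x_j,y_j\}$ and
$S_j=T_{j-1}\cup T_j\cup\{u_j\}$.
\begin{enumerate}
\item If $T_j$ contains $s$ or $t$, then $x_j=y_j$.
\item The inner vertices of $x_{j-1}Xx_j$ and $y_{j-1}Yy_j$ lie in $R_j$.
\item Every edge of $G$ with an end outside $B$ has both ends in $R_j\cup S_j$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<j<r$, take a split $(A_j,A_j')$ as in Lemma~\ref{split} for $B_1=\{u_1,\dots,u_j\}$, with
$|A_j|-|A_j'|$ minimum. Let $(A_0,A_0')=(\{s\},V(G'))$ and $(A_r,A_r')=(V(G'),\{t\})$.
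For $0<i<j<r$, the separators of $(A_i\cap A_j,A_i'\cup A_j')$ and $(A_i\cup A_j,A_i'\cap A_j')$
have total weight $4$, so both pairs are splits. The first was a candidate for $(A_i,A_i')$.
Hence $A_i\subseteq A_j$ and $A_i'\supseteq A_j'$.

Let $x_j\in X$ and $y_j\in Y$ be the vertices of $A_j\cap A_j'$, and let
$R_j=(A_j\cap A_{j-1}')\setminus(T_{j-1}\cup T_j)$. Then $A_j$ meets $X$ in $sXx_j$ and $A_j'$
meets $X$ in $x_jXt$, and similarly for $Y$. This gives the order and the first two properties.
Every vertex other than $s$ and every edge of $G'$ lies in $A_j\cap A_{j-1}'$, where $j$ is least
such that it lies in $A_j$. The neighbors of $u_j$ in $G'$ lie in $A_j\cap A_{j-1}'$ as well.
This gives the partition and the third property.
\end{proof}

Call $u_j$ {\em heavy} if $R_j\ne\emptyset$, and {\em light} otherwise. If $u_j$ is heavy, then
$N(R_j)=S_j$ and $|S_j|=5$ by $5$-connectivity. In particular $s,t\notin S_j$, so $a$ and $b$ are
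light. For heavy $u_j$ we also have $|R_j|\ge\delta-4$, and the sets $R_j\cup T_j\cup\{u_j\}$ are
disjoint. So if there are $h$ heavy vertices, then
\begin{equation}\label{order}
N\ge(\delta-1)h .
\end{equation}
Form $G^*$ from $G$ by deleting $R_j$ and making $S_j$ complete, for each heavy $u_j$. In $G^*$
the $x_j$ form a path $X^*$ and the $y_j$ form a path $Y^*$. Each $u_j$ has at most two neighbors
on either path, and light vertices have the same neighbors as in $G$.

If $G$ is $6$-connected, then all vertices of $B$ are light and $G^*=G$. So the next lemma
matters only for $k=5$.

\begin{lemma}\label{star}
The graph $G^*$ has no route.
\end{lemma}
\begin{proof}
Let $u_j$ be heavy. We claim that any two disjoint pairs in $S_j$ are joined by disjoint paths
through $R_j$. Otherwise, apply Theorem~\ref{two} to the edges meeting $R_j$, with the fifth
vertex of $S_j$ deleted. There are no pieces, as a piece would have at most four neighbors in
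$G$. The vertices of $R_j$ still have degree at least $6$, so Fact~\ref{euler} allows at most two
edges from $R_j$ to its four remaining neighbors, a contradiction.

In a shortest route of $G^*$, the segments from $a$ to $t$, from $t$ to $s$ and from $s$ to $b$
are induced paths. As $s,t\notin S_j$, the edges of this route inside $S_j$ are disjoint, and so
there are at most two. Replacing the new edges by paths through the sets $R_j$ gives a route in
$G$.
\end{proof}

\begin{lemma}\label{nopieces}
Let $F=G^*[B\cup V(X^*)]$. Every subset of $V(F)\setminus\{a,b,s,t\}$ with at most three
neighbors in $F$ is contained in $X^*$. The same holds with $Y^*$ in place of $X^*$.
\end{lemma}
\begin{proof}
A set of non-terminals meeting both $B$ and $X^*$ has two neighbors in $B$ and two on $X^*$.
It therefore suffices to show that every nonempty $U\subseteq B\setminus\{a,b\}$ has at least four
neighbors in $G^*-Y^*$. Let $U$ be a minimal counterexample. Let $c\in B$ be a neighbor of $U$
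preceding all of $U$, and let $c'\in B$ be one following all of $U$. Then $U$ has at most one
further neighbor outside $Y^*$. A heavy vertex has two neighbors in the interior of $X^*$, so
all vertices of $U$ are light.

Let $F'$ be $G^*[U\cup\{c,c'\}\cup V(Y^*)]$ with the edges $sc,cc',c't$ added. Disjoint $c$--$t$
and $c'$--$s$ paths in $F'$ would avoid these three edges. With $X^*$ and the monotone paths from
$c$ to $a$ and from $c'$ to $b$, they would form a route in $G^*$. So no such paths exist.

Suppose that $P\subseteq V(F')\setminus\{s,t,c,c'\}$ meets $U$ and has at most three neighbors
in $F'$. If $P$ misses $Y^*$, then it has at most four neighbors in $G$, which is impossible. So
$P$ meets $Y^*$ and has two neighbors on it. Then $P\cap U$ has at most one neighbor in $F'-Y^*$,
and at most two in $G^*-Y^*$. Minimality gives $P\cap U=U$. But $U$ has the two neighbors $c,c'$
in $F'-Y^*$, a contradiction.

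By Lemma~\ref{flat}, $F'/Y^*$ is planar. Its three vertices outside $U$ form a triangle. So if
$n$ vertices of $U$ have a neighbor on $Y^*$, then $e(U)+e(U,\{c,c'\})+n\le3|U|$. This yields the
contradiction
$$\delta|U|\le 2e(U)+e(U,\{c,c'\})+2n+|U|<7|U|.\qedhere$$
\end{proof}

The graph $F$ has no disjoint $a$--$t$ and $b$--$s$ paths, since $Y^*$ would complete them to a
route. So Lemma~\ref{flat} shows that $F/X^*$ is planar, and that $\Gamma=G[B\cup\{s,t\}]$ has a
plane drawing with all heavy vertices on one face.

For $u\in B$, let $f(u)$ be the number of neighbors of $u$ in $B$, plus the number of paths among
$X^*,Y^*$ on which $u$ has a neighbor in $G^*$. The graph $F/X^*$ and its counterpart for $Y^*$
each have at most $3r-3$ edges. Adding these two bounds gives our main inequality
\begin{equation}\label{count}
\sum_{u\in B}(f(u)-6)\le-6 .
\end{equation}
Let $\sigma_j$ be the number of the conditions $x_{j-1}\ne x_j$ and $y_{j-1}\ne y_j$ that hold.
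Then
\begin{equation}\label{f}
f(u_j)\ge\delta-\sigma_j\ \mbox{ for light }u_j,\qquad
f(u_j)\ge4\mbox{ and }\sigma_j=2\ \mbox{ for heavy }u_j .
\end{equation}

\section{Layered examples}\label{examples}

One construction will serve for both $k=5$ and $k=6$. Let $q\in\{2,3\}$. Draw disjoint paths
$L_0,\dots,L_q$, the {\em rows}, one below the other, with $L_0=sabt$ from left to right. For
$i<q$, join each vertex of $L_i$ to a subpath of $L_{i+1}$ with at least $q$ vertices, its
{\em children}. These subpaths cover $L_{i+1}$ from left to right, and the last child of a vertex
is the first child of its right neighbor.

We may also {\em expand} some pairwise non-adjacent inner vertices of $L_q$. An expanded vertex
receives as children a new path with at least $q$ vertices, whose first and last vertex are also
joined to its left and right neighbor in $L_q$, respectively. The result is a $2$-connected plane
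graph $J$. Let $w_1\dots w_n$ be the path obtained from $L_q$ by replacing each expanded vertex
by its children.

Finally, add disjoint pairs $M_0,\dots,M_n$ of new vertices, with union $M$. Make each set
$Z_i=M_{i-1}\cup M_i\cup\{w_i\}$ complete. Join the left ends of all rows to $M_0$, and the right
ends to $M_n$. We call the resulting graph {\em $q$-layered}.

\begin{lemma}\label{noroute}
A $q$-layered graph has no route, even if the cliques $Z_i$ are enlarged by disjoint sets of new
vertices.
\end{lemma}
\begin{proof}
Number the outer cycle of $J$ as $v_{-1}=a$, $v_0=s$, $v_1,\dots,v_m$, $v_{m+1}=t$, $v_{m+2}=b$.
For $0\le i\le m$, some pair $M_l$ meets every path from $\{v_0,\dots,v_i\}$ to
$\{v_{i+1},\dots,v_{m+1}\}$ that uses no edge of $J$.

Suppose there is a route, and cut it at all the vertices $v_i$. Each part lies in $J$ or has no
edge in $J$. To a part in $J$ with ends $v_i,v_j$, where $i<j$, assign the interval $[i,j]$. By
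planarity, no two of these intervals cross. For $0\le i\le m$, each of the three segments
$a$--$t$, $t$--$s$, $s$--$b$ has a part with one end of index at most $i$ and one of index greater
than $i$. At most two of these parts meet $M_l$, so some interval contains $[i,i+1]$.

The parts at $a$ and $b$ lie in $J$, and their intervals have $0$ and $m+1$, respectively, in
their interior. So the maximal intervals cover $[-1,m+2]$, and consecutive ones share an end in
$\{1,\dots,m\}$. The corresponding parts all belong to one segment, which then contains both $a$
and $b$. This is a contradiction.
\end{proof}

\begin{lemma}\label{conn}
A $q$-layered graph of minimum degree at least $q+3$ is $(q+3)$-connected.
\end{lemma}
\begin{proof}
Delete a set $S$ of at most $q+2$ vertices. We first show that $M\setminus S$ lies in one
component. This is clear if $S$ contains none of $M_1,\dots,M_{n-1}$. If $S$ contains two of the
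pairs, then $|S\cap V(J)|\le1$, so $J-S$ is connected and every vertex of $M$ has a neighbor in
it. Otherwise $S$ contains exactly one pair and misses one of the $q+1$ rows, which joins
$M_0\setminus S$ to $M_n\setminus S$.

Now suppose that some component $D$ misses $M$. By the degree bound, $|D|\ge2$. If $D$ contains
some $w_i$, then $S$ contains two pairs. So $D=J-S$ and $M\subseteq S$, which is impossible.
Hence $D$ lies in the rows, and all its vertices have children. Let $L_i$ be the lowest row
meeting $D$. Then $S$ contains the children of $D\cap L_i$, a vertex of $L_i\cup M_0$ to its left,
and a vertex of $L_i\cup M_n$ to its right. If $|D\cap L_i|\ge2$, there are at least $q+1$ such
children. If not, $D$ meets a higher row, and $S$ contains a further vertex of that row or the
other vertex of $M_0$. In both cases $|S|\ge q+3$, a contradiction.
\end{proof}

\section{$H=P^4$}

We now prove Theorem~\ref{main}. A $k$-connected graph on $N$ vertices with minimum degree at
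least $\delta$ and no route shows that $\delta(k,P^4,N)\ge\delta+1$. For the upper bounds we limit
the minimum degree of $k$-connected blocked graphs, and add $1$.

\begin{case} $k\le3$ \end{case}

Take two cliques of orders $\lceil N/2\rceil+1$ and $\lfloor N/2\rfloor+1$ that share two
vertices. Put $a,s$ in the first clique only and $b,t$ in the second only, and add the edge $ab$.
This graph is $3$-connected with minimum degree $\lfloor N/2\rfloor$. It has no route, since each
of the three segments would need its own shared vertex.

Now let $G$ have $N\ge14$ vertices and minimum degree $\delta\ge(N+1)/2$. Then $\delta\ge8$ and
$N<(\delta-4)^2$. So if $G$ is $4$-connected, it is $P^4$-linked by~(\ref{four}) in
Case~\ref{c4}. Otherwise the degree bound forces $G$ to consist of a set $S$ of three vertices and
two cliques of order $\delta-2$, each completely joined to $S$. Consider the pairs $at,ts,sb$.
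If $j$ terminals lie in $S$, then at least $j$ of these pairs meet $S$. So at most $3-j$ pairs have
an end in each clique, and we join them through distinct non-terminals of $S$. Pairs inside $S$
are joined through distinct non-terminals of the cliques, and the remaining pairs are edges.

\begin{case}\label{c4} $k=4$ \end{case}

The lower bound is trivial for $N\le15$. For $N\ge16$, let $\delta=\lfloor\sqrt N\rfloor$, so that
$N\ge(\delta-1)^2+4$. Take $\delta-1$ disjoint cliques, each of order at least $\delta-1$, with
$N-4$ vertices in total. Choose $w_{2i-1},w_{2i}$ in the $i$th clique, and add the edges
$w_{2i}w_{2i+1}$ to obtain a {\em chain}. Add two vertices $x,y$ joined to the whole chain, and
adjacent vertices $a,b$ joined to $w_1,\dots,w_{\delta-1}$ and to $w_\delta,\dots,w_{2\delta-2}$,
respectively. Let $s=w_1$ and $t=w_{2\delta-2}$.

The minimum degree is at least $\delta$. Deleting $x$ and $y$ leaves a $2$-connected graph, and
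deleting three vertices while keeping $x$ or $y$ leaves a connected one. So the graph is
$4$-connected. A route would begin with $aw_i$ and end with $w_jb$, where $1<i<j<2\delta-2$. Both
$w_i$ and $w_j$ separate $s$ from $t$ in the chain, so each of the three segments would need $x$
or $y$. Hence there is no route, and $\delta(4,P^4,N)\ge\delta+1\ge\sqrt{N+1}$.

For the upper bound, it suffices to show that a $4$-connected blocked graph $G$ with $N$ vertices
and minimum degree $\delta\ge6$ satisfies
\begin{equation}\label{four}
N>(\delta-4)^2 .
\end{equation}
A {\em theta} is a union $\Theta$ of three internally disjoint $s$--$t$ paths in $G-\{a,b\}$.
There is a theta: $G$ has four internally disjoint $s$--$t$ paths, and if $a$ and $b$ were on
different ones, we would have a route. Let $K(\Theta)$ be the component of $G-\Theta$ containing
$a$ and $b$.

\begin{claim}\label{one}
For every theta $\Theta$, exactly one of its paths has an inner vertex adjacent to $K(\Theta)$.
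\end{claim}

As $G-\{s,t\}$ is $2$-connected, there are two disjoint paths from $\{a,b\}$ through $K(\Theta)$
to $\Theta-\{s,t\}$. If they end on different paths of $\Theta$, we follow one of these to $t$,
return to $s$ along the third, and leave along the other, which gives a route. So they end on the
same path. If $K(\Theta)$ had a neighbor in the interior of another path, we could redirect one of
the two to that neighbor. This proves the claim.

Choose $\Theta=W\cup X\cup Y$ with $K=K(\Theta)$ maximal. By Claim~\ref{one}, we may assume that
$N(K)$ consists of vertices $s=v_0,v_1,\dots,v_m,v_{m+1}=t$, in this order on $W$. Let
$V=\{v_1,\dots,v_m\}$.

\begin{claim}\label{plane}
The edges meeting $K$ form a graph that has a plane drawing with $N(K)$ on one face.
\end{claim}

Identify $X^\circ\cup Y^\circ$ to one vertex $d$, and add a vertex $z$ joined to $a$ and $b$.
Suppose the new graph has a $z$--$d$ path $R$ disjoint from an $s$--$t$ path $W'$. If $W'$
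contains $a$ or $b$, then $R$ starts with $z$ and the other of the two, and
$R\cup W'\cup X\cup Y$ gives a route. So $\Theta'=W'\cup X\cup Y$ is a theta, and $K(\Theta')$ has
a neighbor in $X^\circ\cup Y^\circ$. By Claim~\ref{one} it has none in the interior of $W'$, so the
connected set $K$ misses $W'$. Maximality gives $K(\Theta')=K$, which is impossible because
$N(K)\subseteq W$.

So Theorem~\ref{two} applies to $z,s,d,t$. Let $P$ be a component of a piece. If $P$ contains $a$
or $b$, then its neighbors are $z$ and two vertices of the path $sabt$, contrary to
$4$-connectivity. Hence $z\notin N(P)$, and $4$-connectivity gives $d\in N(P)$. In particular
$P\not\subseteq K$. So if $P$ meets $K\cup V$, then it contains some $v_i$. But then $N(P)$
contains $d$, two vertices of $W$ and a vertex of $K$, which is too many. Thus $K\cup N(K)$
survives in the reduced graph. There $d$ and the remains of $W$ form a cycle through $N(K)$ that
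misses the connected set $K$. This proves the claim.

As $|K|\ge2$ and $sa,bt$ are edges, Fact~\ref{euler} gives $m\le e(K,V)\le2m-2\delta+8$. In
particular $m\ge2\delta-8$.

By maximality, $G-K-v_i$ contains no theta for $1\le i\le m$. By Menger's theorem and
Fact~\ref{st}, some pair $C_i$ separates $s$ from $t$ in this graph. This pair meets $X^\circ$ and
$Y^\circ$, so it separates $v_0,\dots,v_{i-1}$ from $v_{i+1},\dots,v_{m+1}$. Therefore $v_i$ has at
most two neighbors in $N(K)$. Moreover, each of the $n$ vertices $u$ outside $K\cup N(K)$ has at
most $2+|\{i:u\in C_i\}|$ neighbors in $V$. Summing the degrees in $V$, we get
$$\delta m\le(2m-2\delta+8)+2m+(2n+2m).$$
Hence $N\ge n+m+4\ge(\delta-4)m/2+\delta>(\delta-4)^2$.

\begin{case} $k=5$ \end{case}

The lower bound is trivial for $N\le48$. For $N\ge49$, let
$\delta=\lfloor\sqrt[3]{N/4}+2.7\rfloor\ge5$. Take the $2$-layered graph without expanded vertices
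in which $a$ and $b$ have $\delta-2$ children, and all other vertices of $L_0\cup L_1$ have
$\delta-3$. Then $|L_1|=4\delta-13$ and $n=|L_2|=(\delta-4)(4\delta-13)+1$. This graph is
$5$-connected by Lemma~\ref{conn}, and stays so when we enlarge every $Z_i$ to order $\delta+1$.
The minimum degree is then $\delta$, and the number of vertices is
$$4\delta-7+(\delta-1)n=4\delta^3-33\delta^2+86\delta-60<4(\delta-2.7)^3\le N .$$
Enlarge $Z_1$ further to reach $N$ vertices. By Lemma~\ref{noroute},
$\delta(5,P^4,N)\ge\delta+1>\sqrt[3]{N/4}+2.7$.

For the upper bound, let $G$ be a $5$-connected blocked graph with minimum degree $\delta\ge7$,
and use the notation of Section~\ref{structure}. For a terminal $v$, let $N_v$ be the set of its
neighbors in $B\setminus\{a,b\}$. Let $I=\{s,a,b,t\}\cup N_s\cup N_a\cup N_b\cup N_t$.

\begin{claim}\label{near}
The set $I$ has at least $4\delta-9$ vertices, and none of them is heavy. Apart from $s$, $t$ and
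at most two others, they have all their neighbors in $\Gamma$. Each exception has at most two
neighbors outside $\Gamma$.
\end{claim}

First let $U=\{a\}$, or $U=\{a,u\}$ with $u\in N_a$. Let $B_2$ be the component of $G[B]-U$
containing $b$. Then $B_1=B\setminus B_2$ is connected, and Lemma~\ref{split} gives a split
$(A,A')$ with separator $T$. The set $(A\setminus T)\cup(B_1\setminus U)$ is separated from $b$ by
the at most four vertices of $T\cup U$, so it is empty. Hence $A=\{s\}$, and $s$ is the only
neighbor of $U$ outside $B$. So $|N_a|\ge\delta-2$, the vertices of $N_a$ are light, and
$N_a\cap N_t=\emptyset$.

Next let $j$ be least with $T_j\ne\{s\}$. For $i\le j$ we have $s\in S_i$, so $u_i$ is light. By
Lemma~\ref{chain}, $N(s)\subseteq\{u_1,\dots,u_j\}\cup T_j$. Moreover, the neighbors of $u_i$
outside $B$ lie in $\{s\}$ for $i<j$, and in $\{s\}\cup T_j$ for $i=j$. We have $T_j\ne\{t\}$, as
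otherwise $G'$ would have only two vertices. So $N_s\cap N_t=\emptyset$. The symmetric statements
hold for $b$ and $t$. In particular $b$ is not adjacent to $s$, and $|N_s|\ge\delta-3$.

Finally, suppose that two consecutive vertices $v,v'$ of the path $sabt$ have two common neighbors
in $B\setminus\{a,b\}$. By Lemma~\ref{nopieces}, no single vertex separates these neighbors from
the other two terminals in $F-\{v,v'\}$. So Menger's theorem links them to those terminals by
disjoint paths, which extend to disjoint $a$--$t$ and $b$--$s$ paths in $F$. This is impossible.
Therefore $|I|\ge4+2(\delta-2)+2(\delta-3)-3$, and the claim follows.

Suppose that $\delta\ge10$, and let $D$ consist of $s$, $t$ and all light vertices. In $\Gamma$,
every vertex of $D$ has degree at least $\delta-4\ge6$, and all neighbors of $D$ are heavy. As the
heavy vertices lie on one face, Fact~\ref{euler} and Claim~\ref{near} give
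$$h\ge6+\sum_{v\in D}(d_\Gamma(v)-6)\ge6+(4\delta-9)(\delta-6)-8 .$$
With (\ref{order}) we obtain
\begin{equation}\label{five}
N\ge(\delta-1)(4\delta^2-33\delta+52)=4\left(\delta-\tfrac{37}{12}\right)^3-O(\delta).
\end{equation}
Thus $\delta(5,P^4,N)\le\sqrt[3]{N/4}+\frac{49}{12}+o(1)$, and $\frac{49}{12}<4.2$.

For the bound that holds for all $N$, we need $N\ge4(\delta-5)^3$ whenever $\delta\ge7$. For
$\delta\ge10$ this follows from (\ref{five}). For smaller $\delta$, Claim~\ref{near} provides
$4\delta-13$ vertices $u\in B$ with $f(u)\ge\delta$. By (\ref{count}) and (\ref{f}), at least
$3+\frac12(4\delta-13)(\delta-6)$ vertices $u_j$ then have $f(u_j)<6$. For $\delta=8$ and
$\delta=9$ these are heavy, and (\ref{order}) gives $N\ge154$ and $N\ge304$. For $\delta=7$ they
have $\sigma_j=2$, and $N\ge r+\sum_j\sigma_j\ge33$. The required values are $108$, $256$ and $32$.

\begin{case} $k=6$ \end{case}

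Take a $3$-layered graph in which all vertices of $L_0\cup L_1\cup L_2$ have degree exactly $7$.
So $s,t$ have four children and $a,b$ have five. A vertex of $L_1\cup L_2$ has three children if
it is an end of its row or has two parents, and four otherwise. The rows have $4$, $15$, $41$ and
$108$ vertices. Only the two ends of $L_3$ have degree less than $7$. To repair this, expand their
neighbors in $L_3$, with four children each. Now $|J|=176$ and $n=114$, so the graph has $406$
vertices, and its minimum degree is $7$.

Expanding a further vertex that has two parents, with three children, adds $7$ vertices to the
graph. Giving an expanded vertex one more child adds $3$. Both steps keep the minimum degree, and
starting from $406$, $413$ or $420$ we reach every $N\ge418$. By Lemmas~\ref{noroute}
and~\ref{conn}, $\delta(6,P^4,N)\ge8$ for these $N$. The bound $\delta(6,P^4,N)\ge6$ holds by
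definition.

Now let $G$ be a $6$-connected blocked graph with minimum degree $\delta\ge7$. All vertices of $B$
are light, so (\ref{count}) and (\ref{f}) give
\begin{equation}\label{six}
(\delta-6)r\le\sum_{j=1}^r\sigma_j-6 .
\end{equation}
As $\sigma_j\le2$, we conclude that $\delta\le7$.

\begin{case} $k\ge7$ \end{case}

Suppose that $G$ is $7$-connected and blocked. All sets $R_j$ are empty, and $r\ge3$ because $G$
has more than six vertices. If $x_{j-1},x_j,x_{j+1}$ were distinct, then the nonempty set
$T_j\setminus(T_{j-1}\cup T_{j+1})$ would be separated from the rest of $B$ by the at most six
vertices of $T_{j-1}\cup T_{j+1}\cup\{u_j,u_{j+1}\}$. So $x_{j-1}\ne x_j$ never holds for two
consecutive values of $j$, and the same is true of $y_{j-1}\ne y_j$. Hence
$\sum_j\sigma_j\le r+1$, which contradicts (\ref{six}). This completes the proof of
Theorem~\ref{main}.\hfill$\square$

\section{Conclusion and open questions}

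The ladder of \cite{Y} appears here only as the chain in Lemma~\ref{chain}, and its rungs never
have to be classified. For $k\ge6$ the upper bounds need nothing beyond Lemmas~\ref{flat},
\ref{split}, \ref{chain} and~\ref{nopieces}, Fact~\ref{st} and the count~(\ref{six}).

For $k=5$, the example has $4\delta^3-33\delta^2+O(\delta)$ vertices, while (\ref{five}) gives
$4\delta^3-37\delta^2+O(\delta)$. Is $33$ the true coefficient? For $H=K^2\cup P^3$, the bounds in
\cite{P} place the minimum degree needed in large $6$-connected graphs between $8$ and $10$. It
would be interesting to know whether a maximal choice like that of $B$ decides this case as well.

\begin{thebibliography}{99}
\bibitem{DLXY} X.~Du, Y.~Li, S.~Xie and X.~Yu, \emph{Linkages and removable paths avoiding
vertices}, arXiv:2303.12146.
\bibitem{EPY} M.~N.~Ellingham, M.~D.~Plummer and G.~Yu, \emph{Linkage for the diamond and the path
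with four vertices}, J. Graph Theory \textbf{70} (2012), 241--261.
\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, \emph{An algorithm for planarity testing of
graphs}, Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.
\bibitem{LRY} R.~Liu, M.~Rolek and G.~Yu, \emph{Fat-triangle linkage and kite-linked graphs},
arXiv:1906.09197.
\bibitem{MWY} R.~McCarty, Y.~Wang and X.~Yu, \emph{7-connected graphs are 4-ordered},
arXiv:1808.05124.
\bibitem{P} F.~Pfender, \emph{Combined degree and connectivity conditions for $H$-linked graphs},
arXiv:1206.1427.
\bibitem{S} P.~D.~Seymour, \emph{Disjoint paths in graphs}, Discrete Math. \textbf{29} (1980),
293--309.
\bibitem{SY} C.~Stephens and D.~Ye, \emph{Connectivity for kite-linked graphs}, arXiv:1912.02873.
\bibitem{TW} R.~Thomas and P.~Wollan, \emph{An improved linear edge bound for graph linkages},
European J. Combin. \textbf{26} (2005), 309--324.
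\bibitem{T} C.~Thomassen, \emph{2-linked graphs}, European J. Combin. \textbf{1} (1980), 371--378.
\bibitem{Y} X.~Yu, \emph{Disjoint paths in graphs I, II, III}, Ann. Comb. \textbf{7} (2003),
89--103, 105--126, 229--246.
\end{thebibliography}

\end{document}
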